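\documentclass{llncs}
\title{Common String Partitions in $2^{O(k\log k)}+O(n)$ Time via Boundary Shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\usepackage{amsmath}
\newcommand{\per}{\operatorname{per}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Part}{\mathcal{P}}

\begin{document}
\maketitle
\begin{abstract}
We prove that one can decide in $2^{O(k\log k)}+O(n)$ time whether two strings of length $n$ have a common partition into at most $k$ blocks, whether or not blocks may be reversed.
The algorithm of Bulteau and Komusiewicz [SODA 2014] takes $k^{21k^2}n^{O(1)}$ time and does not allow reversals.
Our result thus makes the exponent nearly linear in $k$ and shows that the signed problem is fixed-parameter tractable.
The same algorithm shows that the block-interchange and double-cut-and-join distances of strings with repeated letters are fixed-parameter tractable in the distance.
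\end{abstract}
\pagestyle{plain}

\section{Introduction}
Comparing two strings by the pieces they share is a basic task in comparative genomics and text processing.
In contrast to the edit distance, measures of this kind charge little for moving a long substring.
Three well studied examples are
the size of a smallest common partition~\cite{chen,gkz},
the block-interchange distance~\cite{christie},
and the double-cut-and-join (DCJ) distance~\cite{yaf}.
Each is easy to compute when no letter is repeated.

The \emph{Minimum Common String Partition} problem (MCSP) asks whether a string $X$ can be cut into at most $k$ blocks that can be reordered to spell a string $Y$.
In the \emph{signed} version, which Chen et al.~\cite{chen} used to match orthologous genes, a block may also be reversed and complemented.
Goldstein et al.~\cite{gkz} showed that MCSP is APX-hard even if each letter occurs at most twice in each string.
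An $O(\log n\log^* n)$-approximation follows from the work of Cormode and Muthukrishnan~\cite{cm}, and exact exponential algorithms were given by Cygan et al.~\cite{cygan}.

Since related strings need few blocks, the dependence on $k$ has received particular attention.
Damaschke~\cite{damaschke} gave a fixed-parameter algorithm that also needs a bound on the repetitions in the input.
Jiang et al.~\cite{jiang} and Bulteau et al.~\cite{bfkr} instead bound the number of occurrences of a letter.
Bulteau and Komusiewicz~\cite{bk} removed the second parameter and obtained the running time $k^{21k^2}n^{O(1)}$ for unsigned strings.
This left two questions: whether the dependence on $k$ can be substantially reduced, and whether the signed version is fixed-parameter tractable in $k$ (see also the survey~\cite{survey}).
To our knowledge, both have remained open.

Our approach resembles a lower bound proof in string compression.
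To determine the smallest bidirectional scheme of a Thue--Morse word, Bannai et al.~\cite{tm} take an arbitrary scheme and modify it without increasing its size.
They let phrases absorb short neighbors, repair the affected sources, and shift the remaining boundaries to positions at which the word is synchronized.
The modified scheme then descends to a smaller instance, and each descent removes one phrase on average.
We make similar modifications to common partitions of arbitrary strings.
After absorption and shifting, some block lies close to one of a few computable positions.
We can therefore guess how it is aligned and descend to an instance with one unknown block fewer.

In this paper, we answer both questions by solving signed and unsigned MCSP deterministically in $2^{O(k\log k)}+O(n)$ time.
In particular, the time is linear for $k\le c\log n/\log\log n$, where $c>0$ is a constant.
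We obtain the same bound for the block-interchange and DCJ distances, with the distance as the parameter.
Fixing the alignments of blocks scale by scale, and using their maximal extensions and periods, are ideas already present in~\cite{bk}.
What we add is the normal form, which lets us fix each block with only $O(k^{10}\log n)$ branches.

\section{Preliminaries}
The input consists of two strings $X$ and $Y$ of length $n\ge2$, whose letters are integers bounded by a polynomial in $n$.
The alphabet has an involution $a\mapsto\bar a$, computable in constant time, which may have fixed points.
We write $w=w[0]\cdots w[|w|-1]$ and $w[i..j)=w[i]\cdots w[j-1]$, and call $0,\ldots,|w|$ the \emph{boundaries} of $w$.
The \emph{mirror} $\bar w$ is obtained by reversing $w$ and applying the involution to each letter.
An integer $q\ge1$ is a \emph{period} of $w$ if $w[i]=w[i+q]$ whenever both letters exist.
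The smallest period is denoted by $\per(w)$.
Mirroring preserves $\per$, and passing to a substring does not increase it.

A \emph{common partition} $\Part$ cuts $X$ and $Y$ into nonempty intervals and pairs the intervals of $X$ with those of $Y$.
Each pair is a \emph{block}, and its two intervals are the \emph{copies} of the block.
Every block has a sign.
The copies of a block of sign $+$ are equal, and those of a block of sign $-$ are mirrors of each other.
In the \emph{unsigned} version, all signs must be $+$.
A block \emph{matches} each position of one copy with the corresponding position of the other.

A common partition defines a bipartite multigraph on the boundaries of $X$ and $Y$.
If $X[i]$ is matched with $Y[j]$, we add the edges $(i,j)$ and $(i+1,j+1)$ for sign $+$, and the edges $(i,j+1)$ and $(i+1,j)$ for sign $-$.
We also add $(0,0)$ and $(n,n)$.
Every vertex then has degree $2$.
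If this \emph{adjacency graph} has $c$ cycles, we put $d(\Part)=n+1-c$.
The boundaries inside a block lie on cycles of length $2$, so $d(\Part)$ depends only on the signs of the blocks and their orders in $X$ and $Y$.

Given integers $k\ge1$ and $D$, we call $\Part$ \emph{feasible} if it has at most $k$ blocks and $d(\Part)\le D$.
MCSP is the case $D=n$.

We use the following data structures, with the text $XY\bar X\bar Y$.
\begin{lemma}[\cite{ipm}, and standard longest common extension queries]\label{lem:queries}
A text of length $O(n)$ over such an alphabet can be preprocessed deterministically in $O(n)$ time so that, for substrings $u,v$ given by their positions, the following can be computed in $O(\log n)$ time:
$\per(u)$; the longest common prefix and suffix of $u$ and $v$; and, if $|v|<2|u|$, the occurrences of $u$ in $v$, as an arithmetic progression.
\end{lemma}
This lemma only serves to make the dependence on $n$ linear.
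Answering each query naively would cost a polynomial factor.

\section{Useful Properties of Periodic Substrings}
We first collect the synchronization properties that the algorithm needs.
They are variants of well known consequences of the theorem of Fine and Wilf~\cite{fw}:
a string with periods $p,q$ and length at least $p+q$ has period $\gcd(p,q)$.
Below, an interval of a string is identified with the substring it spells.

\begin{lemma}\label{lem:overlap}
If two intervals $u,v$ of a string share at least $\per(u)+\per(v)$ positions, then $u$, $v$, their intersection and their union all have the same smallest period.
\end{lemma}
\begin{proof}
Let $o$ be the intersection.
Since $\per(o)\le\per(v)$, the string $o$ has period $e=\gcd(\per(o),\per(u))$.
As $e$ divides $\per(u)$ and $o$ contains a full period of $u$, the number $e$ is a period of $u$.
Hence $\per(u)\le e\le\per(o)\le\per(u)$.
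The same holds for $v$.
The common period is at most $|o|$, so it extends to the union.
\qed
\end{proof}

Let $\mu$ be a power of two.
A \emph{$\mu$-run} is an inclusion-maximal interval of length at least $2\mu$ whose smallest period is at most $\mu$.
Lemma~\ref{lem:overlap} immediately gives the following.

\begin{lemma}\label{lem:runs}
Let $u$ be an interval with $\per(u)\le\mu$.
If $|u|\ge2\mu$, then $u$ lies in a unique $\mu$-run.
If $u$ shares at least $2\mu$ positions with a $\mu$-run, then it lies in that run and has the same smallest period.
In particular, distinct $\mu$-runs share fewer than $2\mu$ positions.
\end{lemma}

Let $g=\lceil\mu/8\rceil$.
For each boundary $x$ that is a multiple of $g$, take the shortest nonempty interval starting at $x$, and the shortest one ending at $x$, whose smallest period is at least $g$.
When they exist, we call them the \emph{$\mu$-probes} at $x$.

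\begin{lemma}\label{lem:probe}
Every nonempty interval $u$ with $\per(u)>\mu/2$ contains a $\mu$-probe.
Two occurrences of a $\mu$-probe in any string start at least $g$ positions apart.
\end{lemma}
\begin{proof}
The second claim holds because a probe has no period less than $g$.
The first is clear if $g=1$.
Otherwise $\mu=8g$, and $u=w[a..b)$ has length greater than $4g$.
Let $a'$ and $b'$ be the first and last multiples of $g$ in $[a,b]$, so that $b'-a'>2g$.
If both $w[a'..b)$ and $w[a..b')$ had a period less than $g$, then so would $u$, by Lemma~\ref{lem:overlap}.
Thus $u$ contains a probe starting at $a'$ or ending at $b'$.
\qed
\end{proof}

\section{Upper Bounds for Partitions and Distances}
We first give the algorithm for common partitions, which takes up most of the section, and then apply it to the two rearrangement distances.

\subsection{Common Partitions}
\begin{theorem}[Common partitions]\label{thm:main}
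In both the signed and the unsigned version, one can find a feasible partition, or report that none exists, in $2^{O(k\log k)}+O(n)$ time.
\end{theorem}

An \emph{anchor} is a triple $(i,j,+)$ with $X[i]=Y[j]$ or, in the signed version, a triple $(i,j,-)$ with $X[i]=\overline{Y[j]}$.
We only consider sets $\A$ of anchors in which no position is used twice.
A partition \emph{respects} $\A$ if, for each $(i,j,s)\in\A$, a block of sign $s$ matches $i$ with $j$, and these blocks are distinct.
Its other blocks are \emph{free}.

We would like to anchor the free blocks one at a time.
In an arbitrary partition, a free block may lie anywhere in a long repeat, so there are too many anchors to try.
We will show that the partition can always be modified to avoid this.

\begin{lemma}\label{lem:main}
Let $|\A|\le k$. After the preprocessing of Lemma~\ref{lem:queries}, the following can be done in time polynomial in $k$ and $\log n$.
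\begin{enumerate}
\item[(a)] Find a feasible partition that respects $\A$ and has no free block, if there is one.
\item[(b)] If $|\A|<k$, compute a list of $O(k^{10}\log n)$ anchors with the following property.
If some feasible partition respects $\A$ but (a) finds none, then some feasible partition respects $\A\cup\{\alpha\}$ for an anchor $\alpha\notin\A$ in the list.
\end{enumerate}
\end{lemma}

To deduce Theorem~\ref{thm:main}, start with $\A=\emptyset$, run (a), and branch on the list of (b) if (a) fails.
A feasible partition that respects $k$ anchors has no free block, so the search can stop at depth $k$.
It takes $(k\log n)^{O(k)}$ time.
If $\log n\le k^2$, this is $2^{O(k\log k)}$.
Otherwise it is $(\log n)^{O(\sqrt{\log n})}=O(n)$.

It remains to prove Lemma~\ref{lem:main}.
After cutting the strings at the anchors, we proceed in three steps:
\begin{enumerate}
\item Anchored blocks absorb the free blocks that follow them.
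\item Boundaries inside runs are shifted to eliminate cycles of periodic blocks.
\item A free block is located near a computable position in both strings.
\end{enumerate}
The modifications in Steps 1 and 2 are only used in the analysis.

\subsubsection{Cutting at the Anchors}
Deleting the anchored positions splits each of $X$ and $Y$ into $|\A|+1$ possibly empty \emph{segments}.
We join the ends of the segments by \emph{links}.
An anchor $(i,j,+)$ links the end just left of $i$ to the end just left of $j$, and likewise on the right.
An anchor $(i,j,-)$ links left to right and right to left.
Two further \emph{outer} links join the beginning of $X$ to that of $Y$, and the end of $X$ to that of $Y$.

The links form a $2$-regular bipartite multigraph on the segments.
We split it into two perfect matchings, the \emph{leading} and the \emph{trailing} links.
In the unsigned version, we let the leading links be those joining left ends.
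We then replace every segment whose leading link is at its right end by its mirror.
From now on, positions and directions refer to these oriented segments.
Mirroring a segment only changes the signs of its free blocks, and no segment is mirrored in the unsigned version.

An anchored block extends from its anchor along its two links.
Along a leading link it covers a common prefix of the two linked segments, which we call a \emph{head}.
Along a trailing link it covers a common suffix, which we call a \emph{tail}.
The \emph{capacity} of an outer link is $0$.
The capacity of any other link is the length of the longest common prefix of its segments if it is leading, and of their longest common suffix if it is trailing.

A partition respecting $\A$ is thus the same as a choice of the following:
\begin{itemize}
\item a head or tail for every link, possibly empty and no longer than its capacity, such that the head and the tail of each segment do not overlap;
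\item a common partition of the remaining \emph{middles} of the segments into free blocks.
\end{itemize}
We refer to heads, tails and free blocks as \emph{parts}.
Each part has two copies.
A link from a segment $S$ to a segment $T$ also defines a \emph{translation}, which carries one copy of its head or tail to the other.
It is $x\mapsto x$ for a leading link, and $x\mapsto x+|T|-|S|$ for a trailing link.

There is no free block exactly when the lengths of the head and the tail of every segment $S$ sum to $|S|$.
On each cycle of links, one length determines all the others.
The cycle is even, so whether it closes up does not depend on this length, and the capacities restrict the length to an interval.
Moreover, $\A$ determines the signs and orders of the blocks, and hence $d$.
This proves Lemma~\ref{lem:main}(a).

For (b), suppose that $|\A|<k$, that some feasible partition respects $\A$, and that (a) fails.
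Among the feasible partitions respecting $\A$, choose $\Part$ to maximize
\begin{enumerate}
\item[(i)] the total length of the heads, and subject to this,
\item[(ii)] the sum of the squared lengths of all parts.
\end{enumerate}
Since (a) fails, $\Part$ has a free block.

\subsubsection{Absorbing Free Blocks}
The next lemma says that a nonempty middle begins close to the first mismatch of its leading link.
The cycle count in its proof is a known exchange argument for adjacency graphs, cf.~\cite{shaolin}.

\begin{lemma}\label{lem:absorb}
Let $S$ be a segment with a nonempty middle, let $h$ be the length of its head, and let $p$ be the capacity of its leading link.
Then the string $S[h..p)$ is a prefix of a copy of a free block.
\end{lemma}
\begin{proof}
Let $T$ be the other segment of the leading link, so that $S[h..p)=T[h..p)$.
One or two copies of free blocks start at position $h$ of $S$ or $T$.
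Let $B$ be a shortest one, say in $S$, and let $B'$ be the other copy of its block.
It suffices to show that $h+|B|>p$.

Suppose not.
Then $C=T[h..h+|B|)$ spells the same string as $B$.
By the choice of $B$, it is a prefix of a copy of a free block or, if the middle of $T$ is empty, of the tail of $T$.
Extend the head over $B$ and $C$.
If $C$ is the interval $B'$, a free block simply disappears.
Otherwise, let $C'$ be the interval that was matched with $C$.
It lies at one end of a copy of a free block, or at the beginning of a copy of a tail.
Shorten that part by removing $C$ and $C'$, and pair $C'$ with $B'$ as a free block.
Both spell $B$ or $\bar B$, and both spell $B$ in the unsigned version.
The new partition respects $\A$ and has no more blocks than $\Part$.

To see that $d$ does not increase, make the change one letter at a time.
For $t=h,\ldots,h+|B|-1$, match $S[t]$ with $T[t]$, and match their former partners with each other.
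Before this step, the boundaries $t$ of $S$ and $T$ are joined by an edge of the adjacency graph, which comes from the preceding letters or from the anchor.
Unless $S[t]$ and $T[t]$ are already matched in the desired orientation, the step exchanges the endpoints of the other two edges at these boundaries.
This splits off a cycle of length $2$, and so gains one cycle.
The step makes at most one further exchange of two edges, at the opposite sides of the letters, which loses at most one cycle.

The new partition is therefore feasible and has a longer head, contradicting~(i).
\qed
\end{proof}

Let $\mu$ be the least power of two such that every free block has smallest period at most $\mu$.
Call a string \emph{coarse} if its smallest period lies in $(\mu/2,\mu]$.
At least one free block is coarse.
Call a free block \emph{long} if its length is at least $4\mu$.

For each segment $S$, we define boundaries $x_{-1}\le x_0\le\cdots\le x_k$, called \emph{stops}.
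Let $x_0$ be the capacity of the leading link of $S$.
Let $x_{-1}$ be smallest such that $\per(S[x_{-1}..x_0))\le\mu$, and for $t\ge0$ let $x_{t+1}$ be largest such that $\per(S[x_t..x_{t+1}))\le\mu$.
Empty intervals are allowed.
The intervals between consecutive stops are called \emph{pieces}.

Every nonempty middle $S[h..e)$ lies between $x_{-1}$ and $x_k$.
Indeed, $h\ge x_{-1}$ by Lemma~\ref{lem:absorb}.
If $e>x_0$, then $S[x_0..e)$ is a concatenation of at most $k$ strings of smallest period at most $\mu$.
By induction, the $t$-th of them ends at or before $x_t$.

\subsubsection{Eliminating Cycles of Periodic Blocks}
A long block can still lie deep inside a run, far from every stop.
To handle this, we define a multigraph $\Gamma$ whose vertices are the $\mu$-runs of all segments.
It has the following edges.
\begin{itemize}
\item A long free block joins the runs that contain its two copies.
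\item A head of length at least $4\mu$ whose last $4\mu$ letters have smallest period at most $\mu$ joins the runs that contain the two copies of these letters.
\item A tail does the same, with its first $4\mu$ letters.
\end{itemize}
The graph $\Gamma$ is bipartite, and adjacent runs have the same smallest period by Lemma~\ref{lem:runs}.
The \emph{portion} of an edge in one of its runs is the intersection of that run with the copy of the part.
Portions have length at least $4\mu$, and those in one run are disjoint.
The portion of a head reaches the left end of its run, and that of a tail reaches the right end.

Put $\delta=4\mu(k+2)$.
The second claim below is proved by the usual cycle-canceling argument for transportation problems.

\begin{lemma}\label{lem:forest}
In a run that has an edge, fewer than $\delta$ positions lie outside the portions.
Moreover, $\Gamma$ is a forest.
\end{lemma}
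\begin{proof}
At most $k+2$ copies of parts meet a run.
For the first claim, it thus suffices to show that a copy sharing at least $4\mu$ positions with the run gives an edge at this run.
For a free block, this is Lemma~\ref{lem:runs}.
For a head, it is clear if the run contains the last letter of the head.
Otherwise the run lies inside the head and ends before the head does, so it has no edge at all.
Tails are symmetric.

Suppose that $\Gamma$ has a cycle, possibly of length $2$.
The cycle is even, and its runs have a common smallest period $q\le\mu$.
Label its edges alternately as growing and shrinking.
Each run of the cycle contains one growing and one shrinking portion.
Take all boundaries of parts between these two portions, including the two ends that face each other, and shift them by $q$ toward the shrinking portion.
These boundaries are at distance at least $4\mu$ from both ends of the run.
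By Lemma~\ref{lem:runs}, no boundary is shifted on behalf of two runs.
Also, each copy of an edge has its portion in just one run, so no copy is affected by two runs.

A copy lying between the two portions moves by $q$ inside the run, and so keeps its content.
Both copies of a growing or shrinking head gain or lose one period at their right ends, and remain equal.
The same holds for tails at their left ends.
Capacities are respected, since an outer link gives no edge and every other capacity is the largest possible length.
The two copies of a free block on the cycle may change at different ends.
However, adding or removing one period at either end of a string with period $q$ gives the same string, so they still match.
No part vanishes, and the signs and orders of the blocks are unchanged.
Hence the result is feasible and respects $\A$.

Exchanging the two labels gives a second such partition.
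The two modifications change (i) by opposite amounts, so neither changes it.
The average of their changes in (ii) is $q^2$ times the length of the cycle.
One of them therefore improves (ii), a contradiction.
\qed
\end{proof}

\subsubsection{Locating a Free Block}
We now define \emph{landmarks}, which depend only on $\A$ and $\mu$.
Every stop is a landmark.
The other landmarks are ends of runs, translated along links.

Call a run \emph{primary} if it contains an interval of length $2\mu$ that starts or ends at a stop.
A \emph{left step} from a run translates its first $2\mu$ positions along the leading link of its segment, and moves to the run containing the image, if there is one.
A \emph{right step} does the same with the last $2\mu$ positions and the trailing link.
Starting from a primary run $\rho$, take any $t\le2k$ steps, $t\ge0$, alternating between left and right.
Translate both ends of the final run back along the $t$ links used.
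The two resulting integers are landmarks of the segment of $\rho$.

There are at most $2k$ segments, each with $k+2$ stops, and each stop gives at most two primary runs.
Hence there are $O(k^3)$ landmarks.

Two observations will be needed.
First, a run containing a copy of a long free block is primary.
If a stop lies in the copy or at one of its ends, then one of the two intervals of length $2\mu$ at this stop lies in the copy.
Otherwise the copy lies inside a piece.
By Lemma~\ref{lem:runs}, the whole piece then lies in the run, and so do its first $2\mu$ positions.

Second, if a head joins $\rho$ to $\rho'$ in $\Gamma$, then the left step from $\rho$ leads to $\rho'$.
This is because the portion of the head starts at the left end of $\rho$, and its translate spells the same periodic string and so lies in $\rho'$.
Likewise, a tail corresponds to a right step.

\begin{lemma}\label{lem:locate}
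Let $R=(2k+2)\delta$.
Some free block has a coarse substring $U$ such that each of the two copies of $U$ lies entirely within distance $R$ of a landmark of its segment.
\end{lemma}
\begin{proof}
\emph{Case 1: no coarse free block is long.}
Let $U$ be a coarse free block, so that $|U|<4\mu$, and consider either of its copies, in a segment $S$.
We are done if a stop lies in the copy or at one of its ends.
Otherwise the copy lies inside a piece $P$, which is then coarse.
Let $x$ be the end of $P$ on the side of $x_0$.

With $h$ the length of the head of $S$, the interval between $x$ and the copy is covered by $S[h..x_0)$ and the copies in the middle of $S$.
By Lemma~\ref{lem:absorb}, these are at most $k+1$ intervals, each spelling a substring of a copy of a free block.
Suppose one of them shared $4\mu$ positions with $P$.
The shared interval would be coarse by Lemma~\ref{lem:overlap}, so that free block would be both coarse and long.
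Hence the copy is at distance less than $4\mu(k+1)$ from $x$, and lies entirely within distance $\delta\le R$ of it.

\emph{Case 2: some coarse free block is long.}
Take the tree of $\Gamma$ containing this edge.
All its runs are coarse, and hence so are all its free blocks.
Let $m\ge1$ be the number of these free blocks.
Deleting their edges leaves $m+1$ components.
A run has at most one head edge, on its left side, and at most one tail edge, on its right side.
Each component is therefore a path, and exactly two sides of its runs carry no head or tail edge.
Each path contains a copy of at least one of the $m$ blocks.

From each of its two unused sides, we walk along the path as follows.
We cross the current run to its opposite side, follow the head or tail edge there, and enter the next run on the side of that edge.
We stop on first reaching a copy of a long free block, and \emph{select} the end of the copy that we have reached.
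The two walks traverse the path in opposite directions, so they select either different copies or different ends of one copy.
In total, $2m+2$ distinct ends of copies are selected.
The $m$ blocks have only $2m$ ends, each of which appears in two copies.
Hence some end of some block is selected in both copies.
Let $U$ consist of the $2\mu$ letters at this end of the block.
By Lemma~\ref{lem:overlap}, $U$ is coarse.

Consider a walk that selects a copy of this end, and let $\rho_0,\ldots,\rho_t$ be its runs.
It uses each link at most once, so $t\le2k$.
Let $z_0$ be the end of $\rho_0$ at which the walk starts.
For $i\ge1$, let $z_i$ be the inner end of the head or tail through which it enters $\rho_i$, that is, the right end of the head or the left end of the tail.
For $i<t$, the run $\rho_i$ contains no long free block.
By Lemma~\ref{lem:forest}, the inner end of the head or tail through which the walk leaves $\rho_i$ is within distance $\delta$ of $z_i$.
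The link translates this inner end to $z_{i+1}$.
For the same reason, the selected end is within distance $\delta$ of $z_t$.
It is thus within distance $(t+1)\delta$ of the translate of $z_0$ along the $t$ links.

By the two observations, $\rho_t$ is primary and $\rho_t,\ldots,\rho_0$ is a sequence of alternating steps.
This translate is therefore a landmark.
Finally, $(t+1)\delta+|U|\le R$.
\qed
\end{proof}

\subsubsection{Analysis of the Number of Candidates}
The algorithm does not know $\mu$, so it tries all $O(\log n)$ powers of two below $2n$.
For each, it computes the landmarks and enumerates
\begin{enumerate}
\item a landmark in a segment of $X$, and a $\mu$-probe of that segment at a boundary within distance $R$ of the landmark;
\item a landmark in a segment of $Y$, and an occurrence of the probe in that segment that lies within distance $R$ of the landmark.
In the signed version, occurrences of the mirror of the probe are included.
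\end{enumerate}
Each choice aligns the probe with an interval of $Y$.
We add to the list the anchor that this alignment gives for the first letter of the probe, converted back to the original positions and signs.

For the right value of $\mu$, the copy in $X$ of the string $U$ of Lemma~\ref{lem:locate} contains a probe, by Lemma~\ref{lem:probe}.
The free block matches this probe with an interval inside the other copy of $U$.
This alignment is enumerated, and $\Part$ respects $\A\cup\{\alpha\}$ for the resulting anchor $\alpha$.

Since $R=O(k^2g)$, there are $O(k^2)$ probes for each landmark in $X$.
By Lemma~\ref{lem:probe}, each has $O(k^2)$ occurrences near each landmark in $Y$.
The list therefore has size
\[
O(\log n)\cdot O(k^3)\cdot O(k^2)\cdot O(k^3)\cdot O(k^2)=O(k^{10}\log n).
\]

All oriented segments and their mirrors are substrings of $XY\bar X\bar Y$, so Lemma~\ref{lem:queries} applies to them.
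Each capacity takes one query.
Each stop, run and probe is found by binary search with period queries, since $\per$ is monotone under extension.
A probe has length at least $g$, so its occurrences near a landmark are found with $O(k^2)$ queries.
The time is thus polynomial in $k$ and $\log n$.
This completes the proofs of Lemma~\ref{lem:main} and Theorem~\ref{thm:main}.

\subsection{Rearrangement Distances}
A \emph{block interchange} swaps two disjoint substrings.
For the DCJ distance, we assume that $\bar a\ne a$ for all letters, and close each of $X$ and $Y$ into a circular chromosome with one new marker letter.
A \emph{DCJ operation} cuts two adjacencies and rejoins the four ends in another way.
In each case, the distance is the least number of operations that transform $X$ into $Y$.

\begin{theorem}[Distances]\label{thm:dist}
Whether the block-interchange distance, or the DCJ distance, of $X$ and $Y$ is at most $t\ge1$ can be decided in $2^{O(t\log t)}+O(n)$ time.
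\end{theorem}
\begin{proof}
Suppose first that the letters are labeled by a common partition $\Part$ into single letters, and that the labels must be matched.
Then the block-interchange distance is $d(\Part)/2$ for unsigned $\Part$~\cite{christie}, and the DCJ distance is $d(\Part)$ for signed $\Part$~\cite{yaf}.
Every sequence of operations on unlabeled strings induces such a labeling.
The two distances are therefore the minima of these quantities over all $\Part$.

A cycle of the adjacency graph through $j\ge2$ boundaries of $X$ contributes $j-1\ge j/2$ to $d(\Part)$.
Thus at most $2d(\Part)$ boundaries of $X$ lie on cycles longer than $2$.
At any other inner boundary, the two neighboring letters are matched with neighboring letters of $Y$, with the same sign and in the corresponding order, so their blocks can be merged.
This yields a partition with at most $2d(\Part)+1$ blocks and the same value of $d$.
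It remains to apply Theorem~\ref{thm:main} with $k=2D+1$, where $D=2t$ for block interchanges and $D=t$ for DCJ.
\qed
\end{proof}

For two circular chromosomes without a unique marker, one can fix a letter of the first and try each possible partner as the marker.
This multiplies the running time by at most $n$.

\section{Conclusion}
We have shown that signed and unsigned MCSP can be solved in $2^{O(k\log k)}+O(n)$ time, with no restriction on repeated letters or periodic substrings.
The same bound holds for the block-interchange and DCJ distances, because the modifications that bring a partition into normal form never decrease the number of cycles in its adjacency graph.

We do not know whether the factor $\log k$ in the exponent is necessary.
The reduction of Goldstein et al.~\cite{gkz} has linear size, so the Exponential Time Hypothesis rules out the running time $2^{o(k)}n^{O(1)}$, but $2^{O(k)}n^{O(1)}$ remains possible.
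Our argument also does not cover the reversal and transposition distances of strings.
These are not determined by the number of cycles, so absorbing a block may increase them.

\end{document}
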